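\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IP}[2]{\langle #1 \,|\, #2 \rangle}
\newcommand{\HS}{\mathrm{HS}}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Ionization in the\\ 1-Dimensional Dipole Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a particle on the line, bound by a $\delta$-function potential and driven by a time periodic dipole field $E(t)x$ of any strength. A theorem of Costin, Lebowitz and Stucchio states that every state ionizes when $E$ is a nonzero trigonometric polynomial of mean zero, and that for data in $L^1\cap L^2$ the probability of remaining in a bounded region is $O(t^{-1})$.

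We give a short, self-contained proof of both statements which needs no resonance expansion. Its main step shows that an oscillating point source always radiates. The same proof covers every nonzero periodic field of mean zero that is an entire function of $t$.
\end{abstract}

\section{Introduction}

Whether an oscillating electric field must eventually remove a bound electron from its atom is a basic question, and one that perturbation theory can address only for weak fields. In that regime complex scaling gives rigorous information about resonances \cite{Yajima}. Results at arbitrary field strength mostly concern point interactions whose coupling varies periodically in time. Complete ionization is known for such models, under suitable conditions on the forcing, in one \cite{CLR,CCLR}, two \cite{BCT} and three \cite{CDFM} dimensions. It can fail for special forcings \cite{CCLR}.

The dipole interaction, which is not localized in space, was treated by Costin, Lebowitz and Stucchio \cite{CLS}; see also the review \cite{CLST}. Their model is
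\begin{equation}\label{eq:model}
  i\partial_t\psi=\bigl(-\partial_x^2-2\delta(x)+E(t)x\bigr)\psi,
  \qquad \psi(\cdot,0)=\psi_0\in L^2(\R).
\end{equation}
Throughout, $E$ is real, continuous and periodic, with period $T=2\pi/\omega$ and mean zero. One says that $\psi_0$ ionizes if
\begin{equation}\label{eq:ioniz}
  \lim_{t\to\infty}\int_{-L}^{L}|\psi(x,t)|^2\,dx=0\qquad\text{for every }L>0 .
\end{equation}
The main theorem of \cite{CLS} asserts \eqref{eq:ioniz} for all $\psi_0$, with rate $t^{-1}$ if $\psi_0\in L^1\cap L^2$, whenever
\begin{equation}\label{eq:trig}
  E(t)=\sum_{n=1}^{N}\bigl(E_ne^{in\omega t}+\overline{E_n}e^{-in\omega t}\bigr)\not\equiv0 .
\end{equation}
(For $E\equiv0$ the bound state $e^{-|x|}$ persists.)

The proof in \cite{CLS} goes through a resonance expansion for compactly supported data. A resolvent is continued across the real quasi-energy axis, and its poles and branch point are analyzed. Real poles are then excluded by means of a Riesz basis expansion, a growth estimate for Floquet eigenfunctions at complex times, and the Phragm\'en--Lindel\"of theorem. Here we prove the ionization theorem without these steps. We use only Fourier analysis, the Fredholm alternative for a single compact operator, and elementary complex analysis. The resonance expansion is neither used nor reproved.

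\subsection{Outline of the strategy}

In a moving frame the field disappears and the $\delta$-function follows a periodic path $x=c(t)$, where it acts as a point source for the free equation. The proof has two independent parts.

First we show that every nonzero source on this path radiates. If it did not, two explicit series of evanescent waves, one decaying to the left and one to the right, would agree at $x=c(t)$ for $\Im t>0$. This follows by comparing the order of a zero with the order of a pole. The common value is a bounded analytic function of $e^{i\omega t}$ near the origin and has no nonzero Taylor coefficient there, so it vanishes.

Next we cut time into periods, which turns the equation for the source into a convolution equation for sequences. A Poisson kernel identity shows that a null vector of its symbol would be a source that does not radiate. The symbol is therefore invertible on the closed unit disk, including the threshold point. Parseval's identity and the Cauchy--Schwarz inequality then give the decay rate.

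Three ideas are taken from \cite{CLS}: the Volterra equation on the path, its transformation over periods, and the passage to complex time, where the left or the right series is used according to the sign of $\Re c(t)$ and exponential decay is compared with power behavior. The simplification comes mainly from Proposition~\ref{prop:entire} and from the identity \eqref{eq:poisson}. The other devices are familiar. The power series \eqref{eq:sideways} is of the kind used by Tychonoff for the heat equation \cite{Tychonoff}. Taking an imaginary part to rule out radiation is standard in scattering theory \cite{Agmon}, as is splitting off a rank one singularity at threshold \cite{JN}. Dispersive estimates are obtained by inverting an operator valued symbol in \cite{Goldberg,BG}. In place of the Wiener theorem of \cite{BG} we use the argument behind Bernstein's theorem on absolutely convergent Fourier series \cite[Ch.~I]{Katznelson}.

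\subsection{Statement of results}

\begin{theorem}[Ionization]\label{thm:ion}
Let $E$ be given by \eqref{eq:trig}, or more generally let $E\not\equiv0$ be the restriction to $\R$ of an entire function. Then \eqref{eq:ioniz} holds for every $\psi_0\in L^2(\R)$. For each $L>0$ there is a constant $C=C(E,L)$ such that, for all $\psi_0\in L^1(\R)\cap L^2(\R)$ and $t\ge0$,
\begin{equation}\label{eq:rate}
  \int_{-L}^{L}|\psi(x,t)|^2\,dx\le\frac{C}{1+t}\bigl(\|\psi_0\|_{1}+\|\psi_0\|_{2}\bigr)^2 .
\end{equation}
\end{theorem}

We deduce this from a criterion valid for all continuous fields. Let $c$ be the $T$-periodic solution of $c''=2E$ with mean zero. For $f\in L^2(\R)$ of bounded support, define the entire function
\begin{equation}\label{eq:Phi}
  \Phi_f(k)=\int e^{-ikc(s)+ik^2s}f(s)\,ds .
\end{equation}
Functions on an interval are extended by zero.

\begin{definition}\label{def:rad}
The field $E$ is \emph{radiating} if the following holds for every $z$ with $|z|=1$: the only $f\in L^2(0,T)$ such that
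\begin{equation}\label{eq:silent}
  \Phi_f(k)=0\quad\text{for all real $k$ with } e^{ik^2T}=z
\end{equation}
is $f=0$.
\end{definition}

To explain the name, consider a source $f(t)\delta(x-c(t))$ which is multiplied by $z^{-1}$ after each period. It can emit only at the momenta listed in \eqref{eq:silent}, and $\Phi_f(k)$ is the amplitude emitted in one period.

\begin{theorem}\label{thm:decay}
If $E$ is radiating, then \eqref{eq:rate} holds.
\end{theorem}

\subsection{An equivalent formulation}

We work in the velocity gauge, or Kramers--Henneberger frame \cite[Ch.~7]{CFKS}. Put $b=c'/2$, $a(t)=\int_0^tb(s)^2ds$, and
\[
  u(x,t)=e^{ia(t)+ib(t)(x-c(t))}\,\psi(x-c(t),t),\qquad u_0=u(\cdot,0).
\]
Since $b'=E$, equation \eqref{eq:model} becomes
\begin{equation}\label{eq:moving}
  i\partial_tu=-\partial_x^2u-2\delta(x-c(t))\,u .
\end{equation}
As $|u|$ is a translate of $|\psi|$ by a bounded amount, it suffices to prove the theorems for $u$. Write
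\[
  S(x,t)=(4\pi it)^{-1/2}e^{ix^2/4t},\qquad \Gamma(t,s)=S(c(t)-c(s),t-s),
\]
with principal square roots. With $Y(t)=u(c(t),t)$ and $Y^0(t)=(e^{it\partial_x^2}u_0)(c(t))$, Duhamel's formula and its restriction to the path read
\begin{align}
  u(\cdot,t)&=e^{it\partial_x^2}u_0+2i\int_0^tS(\cdot-c(s),t-s)\,Y(s)\,ds,\label{eq:duhamel}\\
  Y(t)&=Y^0(t)+2i\int_0^t\Gamma(t,s)\,Y(s)\,ds.\label{eq:volterra}
\end{align}
As in \cite{CLS}, these equations define the solution. Appendix~\ref{app:wp} shows that for each $u_0\in L^2$ they have exactly one solution with $Y\in L^2_{\mathrm{loc}}[0,\infty)$, and that
\begin{equation}\label{eq:wp}
  \|Y^0\|_{L^2(0,T)}\le C\|u_0\|_2,\qquad \|u(\cdot,t)\|_2=\|u_0\|_2 .
\end{equation}
Our Fourier transform is $\hat u(k)=\int e^{-ikx}u(x)\,dx$, and inner products are antilinear in the first argument.

\subsection{Organization of the paper}

Section~\ref{sec:ion} shows that nonzero entire fields are radiating, which reduces Theorem~\ref{thm:ion} to Theorem~\ref{thm:decay}. Section~\ref{sec:floquet} contains the proof of Theorem~\ref{thm:decay}, and Section~\ref{sec:remarks} comments on the scope of the method. Wellposedness is left to the appendix.

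\section{Ionization}\label{sec:ion}

In this section $E\not\equiv0$ is entire, so that $c$ is entire, $T$-periodic and nonconstant. Fix $f\in L^2(0,T)$ and $z=e^{-i\mu T}$ with $0\le\mu<\omega$.

\subsection{Solutions of the free equation}

For $n\in\Z$ let $\mu_n=\mu+n\omega$ and $\kappa_n=\sqrt{\mu_n}$. Thus $\kappa_n\ge0$ for $n\ge0$, while $\kappa_n$ is imaginary for $n<0$. The functions
\begin{equation}\label{eq:wn}
  w_n(x,t)=\int_0^T\frac{\sinh\kappa_n(x-c(s))}{\kappa_n}\,e^{i\mu_n(t-s)}f(s)\,ds
\end{equation}
solve the free Schr\"odinger equation. (If $\kappa_n=0$, the quotient means $x-c(s)$.) For complex $x$ and nonreal $t$ set
\begin{equation}\label{eq:W}
  W(x,t)=\begin{cases}\phantom{-}\sum_{n\ge0}w_n(x,t),&\Im t>0,\\[2pt]
  -\sum_{n<0}w_n(x,t),&\Im t<0.\end{cases}
\end{equation}
Both series converge locally uniformly, because $e^{i\mu_nt}$ decays geometrically and $|\kappa_n|=O(|n|^{1/2})$. Summing the bare exponentials in the same way gives a single meromorphic function,
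\begin{equation}\label{eq:g}
  g(t)=\frac{e^{i\mu t}}{1-e^{i\omega t}}
  =\begin{cases}\phantom{-}\sum_{n\ge0}e^{i\mu_nt},&\Im t>0,\\[2pt]
  -\sum_{n<0}e^{i\mu_nt},&\Im t<0,\end{cases}
\end{equation}
whose poles are simple and lie on $T\Z$. For nonreal $t$ let
\[
  h(t)=\int_0^Tg(t-s)f(s)\,ds .
\]

\begin{proposition}\label{prop:entire}
The functions $W(c(t),t)$ and $(\partial_xW)(c(t),t)-h(t)$ extend from $\mathbb{C}\setminus\R$ to entire functions of $t$.
\end{proposition}

\begin{proof}
Expand the hyperbolic sine in \eqref{eq:wn} in its Taylor series and sum over $n$ first. The double series converges absolutely, for the same reason as \eqref{eq:W}. By \eqref{eq:g}, in both half planes
\begin{equation}\label{eq:sideways}
  W(x,t)=\sum_{j\ge0}(-i)^j\int_0^T\frac{(x-c(s))^{2j+1}}{(2j+1)!}\,g^{(j)}(t-s)f(s)\,ds .
\end{equation}
The formula for $\partial_xW$ has $2j$ in place of $2j+1$, and its term with $j=0$ is $h(t)$. The two functions in the statement are therefore sums of integrals with the kernels
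\[
  G_{j,l}(t,s)=\frac{(c(t)-c(s))^{l}}{l!}\,g^{(j)}(t-s),\qquad l\in\{2j,2j+1\},\quad l\ge1 .
\]
In every case $l\ge j+1$. At the points $t\in s+T\Z$ the second factor has a pole of order $j+1$, and the first has a zero of order at least $l$. Hence $G_{j,l}$ is entire in $t$.

For a positive integer $m$, the circle $|t-s|=(m+\frac12)T$ stays at distance at least $T/2$ from these points. Cauchy's estimate for $g^{(j)}$ gives on this circle
\[
  |G_{j,l}(t,s)|\le C_m^{\,j+1}\,\frac{j!}{(2j)!},
\]
uniformly for $s\in[0,T]$. By the maximum principle the same bound holds inside the circle. It is summable in $j$, and $m$ is arbitrary, so both sums are entire.
\end{proof}

\subsection{Matching at complex times}

\begin{proposition}\label{prop:rad}
Every nonzero entire field is radiating.
\end{proposition}

\begin{proof}
Assume that $f$ satisfies \eqref{eq:silent}.

\smallskip
\emph{Step 1: The matching identity.}
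If $\kappa_n\ne0$, then \eqref{eq:wn} says that
\begin{equation}\label{eq:pq}
  w_n(x,t)=\bigl(p_ne^{\kappa_nx}-q_ne^{-\kappa_nx}\bigr)e^{i\mu_nt},
\end{equation}
where $p_n=\Phi_f(-i\kappa_n)/2\kappa_n$ and $q_n=\Phi_f(i\kappa_n)/2\kappa_n$. The only other case is $n=0$, $\mu=0$. There \eqref{eq:silent} includes $\Phi_f(0)=\int f=0$, so \eqref{eq:pq} holds with $p_0=0$ and $q_0=\int cf$. By \eqref{eq:Phi}, $|p_n|+|q_n|\le Ce^{C\sqrt n}$ for $n\ge0$.

For $n<0$ the numbers $k=\pm i\kappa_n$ are real and satisfy $e^{ik^2T}=z$, so $w_n=0$. Thus $W=0$ for $\Im t<0$. By Proposition~\ref{prop:entire}, $W(c(t),t)$ vanishes for $\Im t>0$ as well. Dividing by $e^{i\mu t}$, we obtain
\begin{equation}\label{eq:match}
  F(t):=\sum_{n\ge0}p_ne^{\kappa_nc(t)+in\omega t}=\sum_{n\ge0}q_ne^{-\kappa_nc(t)+in\omega t},
  \qquad\Im t>0 .
\end{equation}

\emph{Step 2: Growth of $c$.}
Let $c_n$ be the Fourier coefficients of $c$. For $y>0$ and real $s$,
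\[
  \Re c(s+iy)=\tfrac12\bigl(c(s+iy)+c(s-iy)\bigr)=\sum_{n\ne0}c_n\cosh(n\omega y)\,e^{in\omega s}.
\]
This function of $s$ has mean zero, and the mean of its modulus is at least $|c_n|\cosh(n\omega y)$ for each $n$. Its positive and negative parts each account for half of the latter mean. Since some $c_n$ is nonzero, there are $\epsilon>0$ and, for every $y>0$, points $t_y^{\pm}$ with
\begin{equation}\label{eq:points}
  \Im t_y^\pm=y,\qquad \pm\Re c(t_y^\pm)\ge\epsilon e^{\omega y}.
\end{equation}

\emph{Step 3: $F$ vanishes.}
Let $\kappa$ be the smallest positive number among $\kappa_0,\kappa_1,\dots$, and recall that $p_0=0$ if $\kappa_0=0$. For $\Im t\ge1$, the first and second series in \eqref{eq:match} give respectively
\[
  |F(t)|\le Ce^{\kappa\Re c(t)}\ \text{ if }\Re c(t)\le0,
  \qquad |F(t)|\le C\ \text{ if }\Re c(t)\ge0 .
\]
So the $T$-periodic function $F$ is bounded for $\Im t\ge1$. As a function of $e^{i\omega t}$ it has a removable singularity at the origin. If $F\not\equiv0$, it follows that $|F(t)|\ge C^{-1}e^{-m\omega\Im t}$ for some integer $m$ and all large $\Im t$. But \eqref{eq:points} gives $|F(t_y^-)|\le C\exp(-\kappa\epsilon e^{\omega y})$. Hence $F\equiv0$.

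\smallskip
\emph{Step 4: $W$ vanishes.}
If $q_m$ were the first nonzero coefficient of the second series in \eqref{eq:match}, we would have
\[
  q_m=-\sum_{n>m}q_ne^{-(\kappa_n-\kappa_m)c(t)+i(n-m)\omega t}.
\]
At $t=t_y^+$ the right side is $O(e^{-\omega y})$ as $y\to\infty$, a contradiction. The same argument at $t_y^-$ shows that every $p_n$ is zero. Thus $W\equiv0$.

\smallskip
\emph{Step 5: $f$ vanishes.}
Since $\partial_xW\equiv0$, Proposition~\ref{prop:entire} shows that $h$ extends to an entire function. Put $f_n=\int_0^Te^{-i\mu_ns}f(s)\,ds$. By \eqref{eq:g}, the entire periodic function $e^{-i\mu t}h(t)$ equals $\sum_{n\ge0}f_ne^{in\omega t}$ above the real axis and $-\sum_{n<0}f_ne^{in\omega t}$ below it. Its Laurent expansion in $e^{i\omega t}$ is unique, so every $f_n$ is zero. Therefore $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ion}]
Proposition~\ref{prop:rad} and Theorem~\ref{thm:decay} give \eqref{eq:rate}. For general $\psi_0\in L^2$, compare $\psi$ with the solution starting from some $\phi_0\in L^1\cap L^2$. By \eqref{eq:rate} and conservation of the $L^2$ norm,
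\[
  \limsup_{t\to\infty}\|\psi(\cdot,t)\|_{L^2(-L,L)}\le\|\psi_0-\phi_0\|_2 .
\]
The right side can be made arbitrarily small, which proves \eqref{eq:ioniz}.
\end{proof}

\section{The Floquet Formulation}\label{sec:floquet}

We turn to Theorem~\ref{thm:decay}. No analyticity of $E$ is assumed from here on.

\subsection{Setting up the problem}

The kernel $\Gamma$ satisfies
\[
  \Gamma(s,t)=\overline{\Gamma(t,s)},\qquad \Gamma(t+T,s+T)=\Gamma(t,s),\qquad
  |\Gamma(t,s)|=(4\pi|t-s|)^{-1/2}.
\]
It is related to the amplitudes \eqref{eq:Phi} by the usual $TT^*$ identity.

\begin{lemma}\label{lem:TT}
If $f\in L^2$ is supported in an interval of length $\ell$, then $\|\Phi_f\|_{L^2(\R)}\le C\ell^{1/4}\|f\|_2$. For any $f_1,f_2\in L^2$ of bounded support,
\begin{equation}\label{eq:TT}
  \frac1{2\pi}\int_\R\overline{\Phi_{f_1}(k)}\,\Phi_{f_2}(k)\,dk
  =\iint\overline{f_1(t)}\,\Gamma(t,s)f_2(s)\,ds\,dt .
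\end{equation}
\end{lemma}

\begin{proof}
Insert $e^{-\epsilon k^2}$ on the left. By Fubini's theorem we get the right side with $S(c(t)-c(s),t-s-i\epsilon)$ in place of $\Gamma(t,s)$. This kernel is bounded by $|t-s|^{-1/2}$, and on an interval of length $\ell$ Young's inequality gives
\[
  \iint|f_1(t)|\,|t-s|^{-1/2}|f_2(s)|\,ds\,dt\le4\ell^{1/2}\|f_1\|_2\|f_2\|_2 .
\]
Let $\epsilon\downarrow0$. Monotone convergence with $f_1=f_2$ gives the bound, and dominated convergence then gives \eqref{eq:TT}.
\end{proof}

Let $X=L^2(0,T)$, and define $Y_n,Y^0_n\in X$ by $Y_n(t)=Y(t+nT)$ and $Y_n^0(t)=Y^0(t+nT)$. Equation \eqref{eq:volterra} becomes
\begin{equation}\label{eq:conv}
  Y_n=Y_n^0+\sum_{m=0}^nK_{n-m}Y_m,\qquad n\ge0,
\end{equation}
where
\[
  (K_nf)(t)=2i\int_0^{\min(T,\,t+nT)}\Gamma(t+nT,s)f(s)\,ds .
\]
The operators $K_n$ decay only like $n^{-1/2}$, but their leading part has rank one. Let $P$ be the orthogonal projection of $X$ onto the constants, so that $Pf$ is the mean of $f$. Let $\gamma=\sqrt{iT}$ and $(1-z)^{-1/2}=\sum\beta_nz^n$. By Stirling's formula $\beta_n=(\pi n)^{-1/2}+O(n^{-3/2})$. Hence, uniformly for $|\tau|\le T$ and bounded real $x$,
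\begin{equation}\label{eq:tail}
  2iS(x,nT+\tau)=\gamma\beta_n/T+O(n^{-3/2}),\qquad n\ge2 .
\end{equation}
Also, the kernel of $K_1$ is square integrable. Writing $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, we get
\begin{equation}\label{eq:B}
  K_n=\gamma\beta_nP+B_n,\qquad \|B_n\|_\HS\le Cn^{-3/2}\quad(n\ge1).
\end{equation}
The operator $B_0=K_0-\gamma P$ is compact. Indeed, deleting the strip $t-s<\epsilon$ from the kernel of $K_0$ leaves a Hilbert--Schmidt operator and changes $K_0$ by $O(\epsilon^{1/2})$ in norm.

For a sequence of operators such as $K_n$ we write $K(z)=\sum_{n\ge0}K_nz^n$. Thus $K(z)=\gamma(1-z)^{-1/2}P+B(z)$ is continuous on the closed unit disk except at $z=1$. To remove this singularity, set
\begin{align}
  Q(z)&=1-P+(1-z)^{1/2}P,\notag\\
  A(z)&=Q(z)\bigl(1-K(z)\bigr)=Q(z)\bigl(1-B(z)\bigr)-\gamma P.\label{eq:A}
\end{align}
Here $Q_0=1$, and $Q_n=(\beta_n-\beta_{n-1})P=O(n^{-3/2})P$ for $n\ge1$. The convolution of two $O(n^{-3/2})$ sequences is again $O(n^{-3/2})$, so
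\begin{equation}\label{eq:An}
  \|A_n\|_\HS\le Cn^{-3/2}\qquad(n\ge1).
\end{equation}
In particular $A(z)$ is analytic for $|z|<1$ and norm continuous for $|z|\le1$. By \eqref{eq:A}, $A(z)-1$ is compact.

\subsection{Construction of the resolvent}

\begin{lemma}
For $f\in X$ and $|z|<1$,
\begin{equation}\label{eq:poisson}
  \Im\IP{f}{K(z)f}=\frac1{2\pi}\int_\R|\Phi_f(k)|^2\,\frac{1-|z|^2}{|1-ze^{-ik^2T}|^2}\,dk .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu_n=\frac1{2\pi}\int|\Phi_f(k)|^2e^{-ink^2T}dk$. Apply \eqref{eq:TT} to $f_2=f$ and $f_1=f(\cdot-nT)$, for which $\Phi_{f_1}=e^{ink^2T}\Phi_f$. For $n\ge1$ this gives $\IP{f}{K_nf}=2i\nu_n$. For $n=0$ the regions $s<t$ and $s>t$ make complex conjugate contributions, so $\Im\IP{f}{K_0f}=\nu_0$. Thus the left side of \eqref{eq:poisson} is $\nu_0+2\Re\sum_{n\ge1}\nu_nz^n$. Summing under the integral gives the Poisson kernel.
\end{proof}

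\begin{proposition}\label{prop:inverse}
If $E$ is radiating, then $A(z)$ is invertible for every $|z|\le1$. The Taylor coefficients of $R(z)=A(z)^{-1}$ satisfy
\begin{equation}\label{eq:Rn}
  \sum_{n\ge0}(n+1)^{3/2}\|R_n\|^2<\infty .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Invertibility.}
By the Fredholm alternative it is enough to show that $A(z)f=0$ implies $f=0$. We claim that any such $f$ satisfies
\begin{equation}\label{eq:limit}
  \lim_{r\uparrow1}\IP{f}{K(rz)f}=\|f\|^2 .
\end{equation}
If $z\ne1$, then $Q(z)$ is invertible, so $K(z)f=f$, and \eqref{eq:limit} follows by continuity. If $z=1$, the equation reads $(1-P)(1-B(1))f=\gamma Pf$. Its two sides are orthogonal, so both vanish. Thus $Pf=0$, and $f-B(1)f$ is a constant, hence orthogonal to $f$. Therefore
\[
  \IP{f}{K(r)f}=\IP{f}{B(r)f}\longrightarrow\IP{f}{B(1)f}=\|f\|^2,
\]
as claimed.

The limit \eqref{eq:limit} is real. If $|z|<1$, then \eqref{eq:poisson} shows that $\Phi_f$ vanishes on all of $\R$. If $|z|=1$, take any real $k_0$ with $e^{ik_0^2T}=z$. For $|k-k_0|\le1-r$ we have $|1-rze^{-ik^2T}|\le C(1-r)$, so \eqref{eq:poisson} gives
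\[
  \frac1{1-r}\int_{|k-k_0|\le1-r}|\Phi_f(k)|^2\,dk\le C\,\Im\IP{f}{K(rz)f}\longrightarrow0 .
\]
Hence $\Phi_f(k_0)=0$. In both cases $f=0$, because $E$ is radiating.

\smallskip
\emph{Step 2: The coefficients.}
By Step 1, $R$ is analytic in the open disk and norm continuous on the closed disk. So it is bounded, and the $R_n$ are the Fourier coefficients of its boundary values. For $|z|=1$ and $\eta>0$,
\[
  R(e^{i\eta}z)-R(z)=-R(e^{i\eta}z)\bigl[A(e^{i\eta}z)-A(z)\bigr]R(z).
\]
By \eqref{eq:An} the bracket, and hence the left side, is a continuous function of $z$ with values in the Hilbert space of Hilbert--Schmidt operators. Parseval's identity in that space gives
\[
  \sum_{n\ge1}\|(e^{in\eta}-1)R_n\|_\HS^2\le C\sum_{n\ge1}\|(e^{in\eta}-1)A_n\|_\HS^2,
\]
with $C$ independent of $\eta$. Multiply by $\eta^{-5/2}$ and integrate over $\eta>0$. By scaling, $\int_0^\infty|e^{in\eta}-1|^2\eta^{-5/2}d\eta$ equals $n^{3/2}$ times a finite positive constant. Thus
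\[
  \sum_{n\ge1}n^{3/2}\|R_n\|_\HS^2\le C\sum_{n\ge1}n^{3/2}\,n^{-3}<\infty .\qedhere
\]
\end{proof}

\subsection{Time behavior of the solution}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Normalize $\|u_0\|_1+\|u_0\|_2=1$. All constants below depend only on $E$ and $L$.

\smallskip
\emph{Step 1: Decay on the path.}
Suppose that operators $M_n$ satisfy the condition \eqref{eq:Rn}, and that $\|v_n\|\le C(n+1)^{-1/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
  \Bigl\|\sum_{m=0}^nM_{n-m}v_m\Bigr\|^2\le C\sum_{m=0}^n\frac1{(n-m+1)^{3/2}(m+1)}\le\frac C{n+1},
\end{equation}
as one sees by splitting the sum at $m=n/2$. This applies to $M_n=R_n$, and also to any $O(n^{-3/2})$ sequence, such as $Q_n$ or $B_n$.

The bound $|Y^0(t)|\le(4\pi t)^{-1/2}$ and \eqref{eq:wp} give $\|Y_n^0\|\le C(n+1)^{-1/2}$. By \eqref{eq:conv} and \eqref{eq:A},
\[
  \sum Y_nz^n=R(z)\,Q(z)\sum Y_n^0z^n
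\]
as formal power series. Two applications of \eqref{eq:CS} give
\begin{equation}\label{eq:Yn}
  \|Y_n\|\le C(n+1)^{-1/2}.
\end{equation}
Returning to \eqref{eq:conv} and using \eqref{eq:CS} once more, we also find
\begin{equation}\label{eq:mean}
  \gamma\sum_{m=0}^n\beta_{n-m}PY_m=Y_n-Y_n^0-\sum_{m=0}^nB_{n-m}Y_m=O(n^{-1/2}).
\end{equation}

\emph{Step 2: Decay on $[-L,L]$.}
For $t\le2T$ the estimate follows from \eqref{eq:wp}. Let $nT\le t<(n+1)T$ with $n\ge2$, and consider \eqref{eq:duhamel}. The free term is at most $(4\pi t)^{-1/2}$ everywhere. The integral over $I=[(n-1)T,t]$ has Fourier transform $e^{-ik^2t}\Phi_{1_IY}(k)$, so its $L^2(\R)$ norm is $O(n^{-1/2})$ by Lemma~\ref{lem:TT} and \eqref{eq:Yn}. By \eqref{eq:tail}, the earlier periods contribute
\[
  \gamma\sum_{m=0}^{n-2}\beta_{n-m}PY_m+O\Bigl(\sum_{m=0}^{n-2}(n-m)^{-3/2}\|Y_m\|\Bigr),
\]
uniformly for $|x|\le L$. The first sum is $O(n^{-1/2})$ by \eqref{eq:mean} and \eqref{eq:Yn}, and so is the second by \eqref{eq:CS}. Hence $\|u(\cdot,t)\|_{L^2(-L,L)}\le C(1+t)^{-1/2}$, which gives \eqref{eq:rate}.
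\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

We have derived ionization, with its rate, from one property of the path $c(t)$: every nonzero source on it radiates.

\subsection{Other couplings}

The coupling constant does not appear in Definition~\ref{def:rad}. Replacing $-2\delta$ by $-2\alpha\delta$, with $\alpha\ne0$ real, multiplies $K_n$, $B_n$ and $\gamma$ by $\alpha$, and the proofs are otherwise unchanged. Theorem~\ref{thm:ion} therefore holds for attractive and repulsive point interactions of any strength.

\subsection{Other fields}

Analyticity of $E$ is used only in Section~\ref{sec:ion}. For any other continuous field, ionization would follow from Theorem~\ref{thm:decay} once the field is known to be radiating. We do not know whether every nonzero smooth field has this property.

\appendix

\section{Wellposedness}\label{app:wp}

We solve \eqref{eq:duhamel}--\eqref{eq:volterra} and prove \eqref{eq:wp}, using only Lemma~\ref{lem:TT}. Fix $\ell>0$. For a Schwartz function $u_0$ and $f\in L^2(0,\ell)$, Fubini's theorem gives
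\begin{equation}\label{eq:dual}
  \IP{f}{Y^0}=\frac1{2\pi}\IP{\Phi_f}{\hat u_0}.
\end{equation}
By Lemma~\ref{lem:TT}, the map $u_0\mapsto Y^0$ extends boundedly from $L^2(\R)$ to $L^2(0,\ell)$, and \eqref{eq:dual} persists. For $u_0$ in $L^1\cap L^2$ or in $H^1$, approximation in that space shows that the extension agrees with the pointwise definition of $Y^0$.

In the norm $\|e^{-\lambda t}Y\|_{L^2(0,\ell)}$, the integral operator in \eqref{eq:volterra} has norm at most $\int_0^\infty(\pi\tau)^{-1/2}e^{-\lambda\tau}d\tau=\lambda^{-1/2}$. Taking $\lambda>1$, we see that \eqref{eq:volterra} has a unique solution in $L^2(0,\ell)$. With $f=1_{[0,t]}Y$, formula \eqref{eq:duhamel} means
\[
  \hat u(k,t)=e^{-ik^2t}\bigl(\hat u_0(k)+2i\Phi_f(k)\bigr).
\]
By Lemma~\ref{lem:TT}, $u$ is a continuous function of $t$ with values in $L^2(\R)$. By \eqref{eq:dual}, \eqref{eq:TT} and \eqref{eq:volterra},
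\begin{align*}
  \|u(\cdot,t)\|_2^2-\|u_0\|_2^2
  &=4\Im\IP{f}{Y^0}+8\Re\iint_{s<\tau}\overline{f(\tau)}\,\Gamma(\tau,s)f(s)\,ds\,d\tau\\
  &=4\Im\IP{f}{Y}=0 .
\end{align*}
This proves \eqref{eq:wp}.

It remains to identify $u$ with the solution of \eqref{eq:moving}. By construction, $i\partial_tu=-\partial_x^2u-2Y(t)\delta(x-c(t))$ in the sense of distributions. The function $Y$ is the trace of $u$ on the path: the domination used in Lemma~\ref{lem:TT} shows that $(e^{\epsilon\partial_x^2}u)(c(t),t)$ tends in $L^2(0,\ell)$ to the right side of \eqref{eq:volterra} as $\epsilon\downarrow0$. Conversely, any solution of \eqref{eq:moving} that is continuous with values in $H^1$ satisfies \eqref{eq:duhamel}, and hence \eqref{eq:volterra}, so it equals $u$. By density, our evolution agrees with any unitary propagator that yields such solutions for a dense set of data.

\begin{thebibliography}{99}

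\bibitem{Agmon} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{2} (1975), 151--218.

\bibitem{BG} M. Beceanu and M. Goldberg, Schr\"odinger dispersive estimates for a scaling-critical class of potentials, arXiv:1009.5285.

\bibitem{BCT} W. Borrelli, R. Carlone and L. Tentarelli, Complete ionization for a non-autonomous point interaction model in $d=2$, arXiv:2108.06564.

\bibitem{CDFM} M. Correggi, G. F. Dell'Antonio, R. Figari and A. Mantile, Ionization for three dimensional time-dependent point interactions, \emph{Comm. Math. Phys.} \textbf{257} (2005), 169--192.

\bibitem{CCLR} O. Costin, R. D. Costin, J. L. Lebowitz and A. Rokhlenko, Evolution of a model quantum system under time periodic forcing: conditions for complete ionization, \emph{Comm. Math. Phys.} \textbf{221} (2001), 1--26.

\bibitem{CLR} O. Costin, J. L. Lebowitz and A. Rokhlenko, Exact results for the ionization of a model quantum system, \emph{J. Phys. A} \textbf{33} (2000), 6311--6319.

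\bibitem{CLS} O. Costin, J. L. Lebowitz and C. Stucchio, Ionization in a 1-dimensional dipole model, \emph{Rev. Math. Phys.} \textbf{20} (2008), 835--872. Our comparisons refer to the version arXiv:math-ph/0609069.

\bibitem{CLST} O. Costin, J. L. Lebowitz, C. Stucchio and S. Tanveer, Exact results for ionization of model atomic systems, \emph{J. Math. Phys.} \textbf{51} (2010), 015211.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators}, Springer, Berlin, 1987.

\bibitem{Goldberg} M. Goldberg, Strichartz estimates for the Schr\"odinger equation with time-periodic $L^{n/2}$ potentials, arXiv:0708.1547.

\bibitem{JN} A. Jensen and G. Nenciu, A unified approach to resolvent expansions at thresholds, \emph{Rev. Math. Phys.} \textbf{13} (2001), 717--754.

\bibitem{Katznelson} Y. Katznelson, \emph{An Introduction to Harmonic Analysis}, 3rd ed., Cambridge University Press, 2004.

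\bibitem{Tychonoff} A. Tychonoff, Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur, \emph{Mat. Sbornik} \textbf{42} (1935), 199--216.

\bibitem{Yajima} K. Yajima, Resonances for the AC-Stark effect, \emph{Comm. Math. Phys.} \textbf{87} (1982), 331--352.

\end{thebibliography}

\end{document}
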